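\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,mathtools,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bT}{{}^bT}
\newcommand{\bdel}{{}^b\partial}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title{A short proof of the Newlander-Nirenberg theorem \\ for complex \texorpdfstring{$b$}{b}-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Mendoza showed that a complex $b$-structure is standard to infinite order at the boundary. Barron and Francis combined this with Catlin's theorem on pseudoconvex boundaries to show that it is standard on a neighbourhood of each boundary point. We give a short proof of their theorem that uses neither Mendoza's result nor Catlin's. Apart from calculus, it needs only the classical Newlander-Nirenberg theorem with a parameter. We find coordinates in which all but one of the Cauchy-Riemann vector fields are exactly standard. The remaining one can be cut off without losing integrability, after which the two-dimensional argument of Barron and Francis works in every dimension.
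\end{abstract}

\section{Introduction}

In this article $\R_+ \coloneqq [0,\infty)$, and ``smooth'' means $C^\infty$, up to the boundary if there is one. A smooth function or vector field is \emph{flat} along a set if it vanishes there with all its derivatives. For a real coordinate $x$, the symbol $O(x^k)$ stands for $x^k$ times a smooth function. All constructions are local, and we shrink neighbourhoods without comment.

The Newlander-Nirenberg theorem \cite{NN} provides holomorphic charts for every involutive almost complex structure. On a manifold $M$ with boundary, one may replace the tangent bundle in this discussion by Melrose's $b$-tangent bundle \cite{Melrose}. This leads to the complex $b$-structures $\bT^{0,1}M$ of Mendoza \cite{Mendoza}, whose definition is recalled in Section~\ref{sec:background}. To describe the basic example, give $\R_+ \times \R \times \C^n$ the coordinates $(x,y,z)$, where $z=(z_1,\ldots,z_n)$, and put
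\begin{align*}
\bdel_{\overline z_0} \coloneqq \tfrac12(x\partial_x + i\partial_y), &&
\bdel_{z_0} \coloneqq \tfrac12(x\partial_x - i\partial_y).
\end{align*}
The standard complex $b$-structure is the span of $\bdel_{\overline z_0},\partial_{\overline z_1},\ldots,\partial_{\overline z_n}$.

Mendoza (\cite{Mendoza}, Proposition~5.1) proved that, in suitable coordinates at a boundary point, any complex $b$-structure has a frame
\begin{align}\label{mendozaframe}
\bdel_{\overline z_0} + \Gamma_0,\quad \partial_{\overline z_1} + \Gamma_1,\quad \ldots,\quad \partial_{\overline z_n} + \Gamma_n
\end{align}
with each $\Gamma_j$ flat along the boundary. Arg\"uz and Joyce \cite{AJ} have extended this formal statement to manifolds with generalized corners. Barron and Francis removed the terms $\Gamma_j$ from \eqref{mendozaframe}, and it is their theorem that we prove again here.

\begin{thm}[\cite{BF}, Theorem~1.2]\label{mainthm}
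Let $p$ be a boundary point of a complex $b$-manifold $M$ of real dimension $2n+2$, $n \geq 0$. Then some neighbourhood of $p$ carries smooth coordinates $(x,y,z) \in \R_+\times\R\times\C^n$, centered at $p$, such that $x$ is zero on $\partial M$ and positive elsewhere, and
\[ \bdel_{\overline z_0},\ \partial_{\overline z_1},\ \ldots,\ \partial_{\overline z_n} \]
is a frame for $\bT^{0,1}M$.
\end{thm}

For $n=0$, the proof in \cite{BF} is brief. One multiplies $\Gamma_0$ by a bump function of $y$ and passes to the variable $w=xe^{iy}$. This produces an ordinary complex structure near $w=0$, to which the classical theorem applies. For $n \geq 1$, cutting off the terms in \eqref{mendozaframe} may destroy involutivity, so one has a complex structure only over a sector of the $w$-plane. Barron and Francis extend it to a full neighbourhood by widening the sector with a power map, fitting a special domain inside, bounding the Levi form of that domain from below, and applying Catlin's Newlander-Nirenberg theorem for pseudoconvex boundaries \cite{Catlin}. We know of no other earlier proof.

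Our observation is that this extension problem need not arise. We construct coordinates in which $\Gamma_1=\cdots=\Gamma_n=0$. Involutivity then says only that the coefficients of $\Gamma_0$ are holomorphic in $z$, and multiplying by a function of $y$ preserves that condition. To find the coordinates, we rescale the normal variable, which turns the $b$-structure into a smooth one-parameter family of ordinary complex structures. The same device reduces the formal normalization to linear ordinary differential equations, so Mendoza's result is recovered along the way. The idea of normalizing to infinite order first is Mendoza's, and the cutoff followed by $w=xe^{iy}$ is taken from \cite{BF}. The rescaling is a familiar construction from the theory of Lie groupoids (see Remark~\ref{groupoid}).

The article is arranged as follows. Section~\ref{sec:background} contains the definitions and the classical tools. Section~\ref{sec:normal} constructs the coordinates just described. Section~\ref{sec:exist} uses them to produce $b$-holomorphic functions, and Section~\ref{sec:main} turns these functions into the chart of Theorem~\ref{mainthm}.

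\section{Background}\label{sec:background}

Let $M$ be a smooth manifold with boundary. The sections of its \textbf{$b$-tangent bundle} $\bT M$ are the vector fields tangent to $\partial M$. In a boundary chart $(r,q) \in \R_+\times\R^m$, the fields $r\partial_r,\partial_{q_1},\ldots,\partial_{q_m}$ form a frame. Over the interior, $\bT M$ is identified with $TM$.

\begin{defn}
A \textbf{complex $b$-structure} is an involutive subbundle $\bT^{0,1}M$ of $\C\,\bT M$ such that $\C\,\bT M = \bT^{0,1}M \oplus \overline{\bT^{0,1}M}$. We then call $M$ a \textbf{complex $b$-manifold}. A smooth function is \textbf{$b$-holomorphic} if all sections of $\bT^{0,1}M$ annihilate it.
\end{defn}

With $TM$ in place of $\bT M$, the same definition gives what we call a \textbf{complex structure}. A holomorphic chart for it is a chart whose complex components are annihilated by all its sections.

The one substantial result we quote is the Newlander-Nirenberg theorem with a parameter. It goes back to \cite{NN} and is a case of Nirenberg's complex Frobenius theorem \cite{Nirenberg}. For a statement with the parameter in a closed interval, see \cite{Gong}, Theorem~1.3(i).

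\begin{thm}\label{NNparam}
Let $\V_\lambda$, $0 \leq \lambda<\epsilon$, be complex structures on a neighbourhood of $0$ in $\R^{2d}$, framed by vector fields whose coefficients are jointly smooth in $\lambda$ and $\xi \in \R^{2d}$. Then there is a smooth $\C^d$-valued function $Z(\lambda,\xi)$, defined near $(0,0)$ and zero there, such that each $Z(\lambda,\cdot)$ is a holomorphic chart for $\V_\lambda$.
\end{thm}

\begin{rmk}
The endpoint $\lambda=0$ conceals no boundary problem. Indeed, apply the theorem for an open parameter interval to the family $\V_{t^2}$, obtaining $\widetilde Z(t,\xi)$. For small $t$, the sum $\widetilde Z(t,\xi)+\widetilde Z(-t,\xi)$ is again a holomorphic chart for $\V_{t^2}$ near $\xi=0$. It is even in $t$, and hence a smooth function of $(t^2,\xi)$. (This last fact, due to Whitney \cite{Whitney}, holds because $\frac{1}{2t}\partial_t$ preserves smooth even functions.)
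\end{rmk}

We also use Borel's lemma, whose usual proof respects holomorphic dependence on other variables.

\begin{lemma}\label{borel}
Let $u_1,u_2,\ldots$ be holomorphic on a polydisc $D$, and let $D'$ be a relatively compact polydisc in $D$. There is a smooth function on $\R_+\times D'$, holomorphic in the second factor, whose Taylor series in $\lambda \in \R_+$ at $\lambda=0$ is $\sum_{k\geq1}\lambda^k u_k$.
\end{lemma}

\begin{proof}
Let $\psi \in C_c^\infty(\R)$ equal $1$ near $0$. Take $\sum_{k \geq 1} \psi(\lambda/\epsilon_k)\lambda^k u_k$, with $\epsilon_k>0$ so small that the $k$th term has $C^{k-1}$ norm at most $2^{-k}$ on $\R_+\times D'$.
\end{proof}

\section{A normal form with one deformation term}\label{sec:normal}

The goal of this section is the following sharpening of \eqref{mendozaframe}.

\begin{thm}\label{normal}
Let $M$ and $p$ be as in Theorem~\ref{mainthm}. There is a boundary chart $(x,y,z)$ centered at $p$ in which $\bT^{0,1}M$ is framed by $\partial_{\overline z_1},\ldots,\partial_{\overline z_n}$ and
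\begin{align}\label{L}
L \coloneqq \bdel_{\overline z_0} + a_0\, \bdel_{z_0} + \sum_{j=1}^n a_j \partial_{z_j},
\end{align}
where $a_0,\ldots,a_n$ are smooth, flat along $x=0$, and holomorphic in $z$.
\end{thm}

We begin by adding a variable. Choose any boundary chart $(r,q)\in\R_+\times\R^{2n+1}$ centered at $p$ and any local frame
\begin{align*}
L_j = \alpha_j\, r\partial_r + \sum_k \beta_{jk}\, \partial_{q_k} && j=0,\ldots,n
\end{align*}
for $\bT^{0,1}M$. On a neighbourhood $N$ of the origin in $\R_+\times\R\times\R^{2n+1}$, with coordinates $(\lambda,s,q)$, define a map $\pi: N \to M$ and vector fields $\widetilde L_j$, $X$ by
\begin{align*}
\pi(\lambda,s,q) \coloneqq (\lambda e^s,q), &&
\widetilde L_j \coloneqq (\alpha_j\circ\pi)\,\partial_s + \sum_k (\beta_{jk}\circ\pi)\,\partial_{q_k}, &&
X \coloneqq \partial_s - \lambda\partial_\lambda.
\end{align*}
We refer to the level sets of $\lambda$ as \emph{slices}. These objects have two properties.
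\begin{enumerate}[(i)]
\item \emph{We have $\pi_*\widetilde L_j = L_j$, and the $\widetilde L_j$ frame a complex structure on every slice.} The first claim follows from $\pi_*\partial_s = r\partial_r$. The $\widetilde L_j$ and their conjugates are independent everywhere, since their coefficient matrix is that of the $L_j$ and their conjugates, composed with $\pi$. On a slice with $\lambda>0$, the map $\pi$ is a diffeomorphism onto an open subset of the interior of $M$. So $[\widetilde L_j,\widetilde L_k]$ lies in the span of $\widetilde L_0,\ldots,\widetilde L_n$ for $\lambda>0$, and by continuity also for $\lambda=0$.
\item \emph{We have $\pi_*X=0$ and $[X,\widetilde L_j]=0$.} This is because $X$ annihilates $\lambda e^s$ and $q$, and commutes with $\partial_s$ and the $\partial_{q_k}$.
\end{enumerate}

Call a smooth function on $N$ a \textbf{CR function} if all the $\widetilde L_j$ annihilate it. By (ii), $X$ takes CR functions to CR functions. A \textbf{CR chart} is a tuple $Z=(Z_0,\ldots,Z_n)$ of CR functions, zero at the origin, such that $(\lambda,Z)$ is a coordinate system there. In these coordinates the $\partial_{\overline Z_j}$ have the same span as the $\widetilde L_j$, so the CR functions are the smooth functions holomorphic in $Z$. CR charts exist by (i) and Theorem~\ref{NNparam}.

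\begin{ex}
For the standard structure, with $q=(y,z)$, the tuple $(s+iy,z_1,\ldots,z_n)$ is a CR chart, and $X$ sends it to $(1,0,\ldots,0)$.
\end{ex}

In general, we can reproduce this behaviour up to flat errors.

\begin{lemma}\label{formal}
There is a CR chart $W$ such that $XW_0-1$ and $XW_1,\ldots,XW_n$ are flat along $\lambda=0$.
\end{lemma}

\begin{proof}
Start from any CR chart $Z$. The functions $b_j \coloneqq XZ_j$ are CR, and for every CR function $f$ we have
\[ Xf = -\lambda\partial_\lambda f + \sum_{j=0}^n b_j(\lambda,Z)\,\partial_{Z_j}f. \]
At the origin, $X$ is a nonzero real vector tangent to the slice, so the holomorphic vector field $\sum_j b_j(0,Z)\partial_{Z_j}$ is nonzero at $Z=0$. By the holomorphic flow box theorem, we may compose $Z$ with a biholomorphism, independent of $\lambda$, to make this vector field $\partial_{Z_0}$. In other words, $XZ_j = \delta_{j0} + O(\lambda)$.

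Now work on $[0,\epsilon)\times D$, where $D$ is a polydisc centered at $0$. For $u$ holomorphic on $D$ and $k \geq 1$,
\[ X(\lambda^k u) = \lambda^k(\partial_{Z_0}-k)u + O(\lambda^{k+1}). \]
Suppose a CR function $f$ satisfies $Xf = \delta_{j0}+O(\lambda^k)$. Then $Xf = \delta_{j0} + \lambda^k h(Z) + O(\lambda^{k+1})$ with $h$ holomorphic on $D$. The function
\[ u(Z) \coloneqq -\int_0^{Z_0} e^{k(Z_0-t)}\,h(t,Z_1,\ldots,Z_n)\,dt \]
is holomorphic on $D$ and solves $(\partial_{Z_0}-k)u=-h$, so $X(f+\lambda^k u) = \delta_{j0}+O(\lambda^{k+1})$.

Starting from $f=Z_j$ and taking $k=1,2,\ldots$ in turn, we obtain a formal series $Z_j+\sum_{k\geq1}\lambda^k u_k$. By Lemma~\ref{borel}, it is the Taylor series of a CR function $W_j$. Since $X$ preserves $O(\lambda^k)$ for each $k$, the function $XW_j-\delta_{j0}$ is flat. Finally, $W=Z$ on $\lambda=0$, so $W$ is a CR chart.
\end{proof}

We return to $M$ by restricting to a hypersurface transverse to $X$.

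\begin{proof}[Proof of Theorem~\ref{normal}]
Take $W$ from Lemma~\ref{formal} and write $W=(\sigma+iy,z_1,\ldots,z_n)$ with $\sigma$ and $y$ real. Since $X$ is real, in the coordinates $(\lambda,\sigma,y,z)$ we have
\begin{align}\label{X}
X = \partial_\sigma - \lambda\partial_\lambda + (\text{a vector field flat along } \lambda=0).
\end{align}
Let $\Sigma \coloneqq \{\sigma=0\}$. At the origin $\partial_s\sigma = X\sigma=1$, so $\Sigma$ is locally a graph $s=\varphi(\lambda,q)$. The restriction of $\pi$ to $\Sigma$ is then $(\lambda,q)\mapsto(\lambda e^{\varphi(\lambda,q)},q)$, which is a diffeomorphism between neighbourhoods of the origin in the half space. We use it to identify $\Sigma$ with a neighbourhood of $p$ in $M$. The functions $x \coloneqq \lambda$, $y$ and $z$ on $\Sigma$ become a boundary chart centered at $p$.

The vector fields
\[ \partial_{\overline W_0} - \frac{1}{2X\sigma}\,X, \qquad \partial_{\overline W_1},\ \ldots,\ \partial_{\overline W_n} \]
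annihilate $\sigma$, so they restrict to $\Sigma$. By \eqref{X} and $\partial_{\overline W_0}=\frac12(\partial_\sigma+i\partial_y)$, their restrictions are
\[ \bdel_{\overline z_0}+\Gamma, \qquad \partial_{\overline z_1},\ \ldots,\ \partial_{\overline z_n} \]
with $\Gamma$ flat along $x=0$. Upstairs, each is a combination of $X$ and the $\widetilde L_j$. So, by (i) and (ii), the restrictions lie in $\bT^{0,1}M$ over the interior, and by continuity up to the boundary.

A flat function divided by $x$ is flat, so $\Gamma$ has flat coefficients in the frame $\bdel_{z_0}$, $\bdel_{\overline z_0}$, $\partial_{z_j}$, $\partial_{\overline z_j}$. Subtract from $\bdel_{\overline z_0}+\Gamma$ its $\partial_{\overline z_j}$ components, and divide by its $\bdel_{\overline z_0}$ coefficient. This gives a section $L$ of $\bT^{0,1}M$ of the form \eqref{L} with all $a_j$ flat. The sections $L,\partial_{\overline z_1},\ldots,\partial_{\overline z_n}$ are independent, so they form a frame. By involutivity,
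\[ [\partial_{\overline z_k},L] = (\partial_{\overline z_k}a_0)\,\bdel_{z_0} + \sum_{j=1}^n(\partial_{\overline z_k}a_j)\,\partial_{z_j} \]
is a combination of this frame. It has no component along $\bdel_{\overline z_0},\partial_{\overline z_1},\ldots,\partial_{\overline z_n}$, so it is zero. Thus the $a_j$ are holomorphic in $z$.
\end{proof}

\begin{rmk}\label{groupoid}
The slices of $N$ are pieces of the source fibres of a Lie groupoid integrating $\bT M$, and $\pi$ is its target map. Lifting operators to these fibres is a standard way to make degenerate operators elliptic; see \cite{Monthubert,NWX}. None of that theory is needed above.
\end{rmk}

\section{Existence of \texorpdfstring{$b$}{b}-holomorphic functions}\label{sec:exist}

The standard structure has the $b$-holomorphic functions $xe^{iy},z_1,\ldots,z_n$. We now show that they persist, up to small corrections, for any structure in the normal form of Section~\ref{sec:normal}. The method is that of \cite{BF}, Section~3.

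\begin{thm}\label{exist}
In the coordinates of Theorem~\ref{normal}, there are $b$-holomorphic functions $f_0,\ldots,f_n$ near the origin such that
\begin{align*}
f_0 = xe^{iy}+O(x^2), && f_j = z_j+O(x^2) \quad (j=1,\ldots,n).
\end{align*}
\end{thm}

Put $g(x,y,z)\coloneqq(xe^{iy},z)$ and denote the coordinates on its target $\C\times\C^n$ by $(w,z)$. For $x>0$, the map $g$ is a local diffeomorphism, and applying our vector fields to $xe^{\pm iy}$ shows that
\begin{align}\label{push}
g_*(\bdel_{z_0}) = w\partial_w, && g_*(\bdel_{\overline z_0}) = \overline w\partial_{\overline w}.
\end{align}
Choose $0<\epsilon<1$ and a polydisc $B\subseteq\C^n$ about $0$ so that the $a_j$ are defined on $[0,\epsilon)\times(-\epsilon,\epsilon)\times B$. Choose $\chi\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$. On $\{|w|<\epsilon\}\times B$, define
\[ A_j(w,z) \coloneqq \begin{cases}
\chi(y)\,a_j(x,y,z)/\overline w & \text{if } w=xe^{iy} \text{ with } x>0,\ |y|<\epsilon, \\
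0 & \text{otherwise.}
\end{cases} \]

\begin{lemma}\label{descend}
Each $A_j$ is smooth, flat along $w=0$, and holomorphic in $z$.
\end{lemma}

\begin{proof}
Holomorphy in $z$ is inherited from $a_j$, and $A_j$ is smooth for $w\neq0$ because $\chi$ has compact support. By \eqref{push}, each derivative of $A_j$ over the sector is a linear combination of derivatives of $\chi a_j$ multiplied by functions $x^{-m}e^{ily}$ with $m,l$ integers. As $a_j$ is flat, each derivative therefore decays faster than every power of $|w|$ as $w \to 0$, locally uniformly in $z$. Hence $A_j$ is smooth and flat at $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let
\[ K \coloneqq \partial_{\overline w} + wA_0\,\partial_w + \sum_{j=1}^n A_j\,\partial_{z_j}. \]
By Lemma~\ref{descend}, the vector fields $K,\partial_{\overline z_1},\ldots,\partial_{\overline z_n}$ are smooth and commute with one another, and $K=\partial_{\overline w}$ along $w=0$. So they frame a complex structure on a full neighbourhood of the origin in $\C^{n+1}$. Theorem~\ref{NNparam}, for a constant family, gives a holomorphic chart $h$ for this structure with $h(0)=0$.

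The map $h$ is holomorphic in $z$, and $\partial_{\overline w}h = Kh=0$ along $w=0$. Consequently
\[ \theta(w,z) \coloneqq h(0,z) + w\,(\partial_w h)(0,z) \]
is holomorphic in the standard sense and has the same value and differential as $h$ at each point of $w=0$. In particular, $\theta$ is a biholomorphism near the origin. The map $H\coloneqq\theta^{-1}\circ h$ is still annihilated by $K$ and the $\partial_{\overline z_j}$, and $H-\id$ vanishes with its first derivatives along $w=0$.

Define $(f_0,\ldots,f_n)\coloneqq H\circ g$. By Taylor's theorem, $H\circ g = g+O(x^2)$. For $x>0$ and $y$ near $0$, equation \eqref{push} gives $g_*L=\overline wK$, and clearly $g_*\partial_{\overline z_k}=\partial_{\overline z_k}$. Thus $Lf_j=0$ and $\partial_{\overline z_k}f_j=0$ there, and by continuity at $x=0$ as well.
\end{proof}

\section{Proof of main result}\label{sec:main}

It remains to write the function $f_0$ of Theorem~\ref{exist} in polar form.

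\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take the coordinates of Theorem~\ref{normal} and the functions of Theorem~\ref{exist}. Since $f_0 = xe^{iy}(1+O(x))$, near the origin we may write $f_0=xe^{iy+v}$, where $v$ is smooth and vanishes on $x=0$. Set
\begin{align*}
x' \coloneqq xe^{\Re v}, && y' \coloneqq y+\Im v, && z_j' \coloneqq f_j \quad (j=1,\ldots,n).
\end{align*}
The map $(x,y,z)\mapsto(x',y',z')$ is the identity on $x=0$, where also $\partial_x x'=1$, and $x'$ is positive for $x>0$. By the inverse function theorem, $(x',y',z')$ is a boundary chart centered at $p$. In this chart $f_0=x'e^{iy'}$.

Expand an arbitrary section $Y$ of $\bT^{0,1}M$ in the frame belonging to the new chart:
\[ Y = c_0\,\bdel_{z_0'} + d_0\,\bdel_{\overline z_0'} + \sum_{j=1}^n\big(c_j\,\partial_{z_j'} + d_j\,\partial_{\overline z_j'}\big). \]
Then $0=Yf_0=c_0f_0$, and $0=Yf_j=c_j$ for $j\geq1$. Since $f_0$ has no zeros in the interior, $c_0=0$ too. So $\bT^{0,1}M$ is contained in the span of $\bdel_{\overline z_0'},\partial_{\overline z_1'},\ldots,\partial_{\overline z_n'}$. Both bundles have rank $n+1$, so they are equal.
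\end{proof}

\end{document}
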